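\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\begin{document}
\begin{center}
{\LARGE\textbf{Reflected Brownian motion, rearrangements\\[2mm] and the optimal order of appointments}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.8cm}

\noindent\textbf{Abstract:} It is a long-standing problem in which order jobs with random durations should be given appointments when the appointment times are optimized as well. We solve this problem in the diffusion regime, where the jobs are numerous and their combined waiting cost is comparable to the idle cost of the server. The jobs should be served by increasing ratio of variance to waiting cost. This rule is exactly optimal in the Brownian model. For arbitrary independent durations it is optimal up to an error bounded in terms of their moments, and no different ranking by distribution and waiting cost has this property. The proof rests on a rearrangement inequality for Brownian motion reflected at a moving barrier.
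\vspace{.8cm}

\section{Introduction}\label{sec:intro}
Appointment systems are used wherever an expensive server, such as a surgeon or a scanner, handles jobs of uncertain length. The standard model is the following. There are $n$ jobs with independent durations $S_1,\dots,S_n\geq0$ and variances $v_1,\dots,v_n\in(0,\infty)$. If they are served in the order $1,\dots,n$ and have the deterministic appointment times $t_1,\dots,t_n$, then their services begin at
\[D_1=t_1^+,\qquad D_j=\max(D_{j-1}+S_{j-1},\,t_j).\]
Job $j$ waits for the time $W_j=D_j-t_j$, and before it starts the server has been idle for the time $N_j=D_j-\sum_{i<j}S_i$. Given waiting costs $c_1,\dots,c_n>0$ and an idle cost $\beta>0$, one minimizes
\begin{equation}\label{eq:cost}
\sum_{j=1}^nc_j\,E(W_j)+\beta\,E(N_n)
\end{equation}
over $t\in\R^n$. The usual restriction $0=t_1\leq\dots\leq t_n$ does not change the infimum: replace $t_j$ by $\max(0,t_1,\dots,t_j)$ and then subtract the new $t_1$ from all times. When the jobs are served in the order $\pi$, each keeping its own waiting cost, we denote the infimum by $J(\pi)$. The \emph{sequencing problem} is to minimize $J(\pi)$ over $\pi$.

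For a fixed order the minimization is a convex program. The choice of the order is regarded as one of the main open problems of the field, see \cite{AJK,KMO}. For equal waiting costs the popular rule is smallest variance first. It is optimal for two jobs under ordering assumptions on the distributions \cite{We,Wa,Gu}, and Wang \cite{Wa} conjectured that it is optimal for any number of exponential jobs. Under suitable assumptions it is also optimal for a sequential criterion \cite{KKM} and for a worst-case criterion that allows dependent durations \cite{MRZ15}. For unequal costs, ratios of the variance or of the standard deviation to the waiting cost are used as heuristics, cf.\ \cite{MRZ14}. However, Jafarnia-Jahromi and Jain \cite{JJ} showed that no index rule is exactly optimal for all distributions.

The closest earlier work is that of de Kemp, Mandjes and Olver \cite{KMO}, who treat equal waiting costs. They prove that smallest variance first is asymptotically optimal if each slot is fixed at the mean duration of its job. For optimized appointment times they obtain constant-factor guarantees under assumptions on the distributions. They also give an example in which the rule is not asymptotically optimal as $n\to\infty$ with the costs held fixed.

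We study the regime in which $\beta$ is comparable to $c=c_1+\dots+c_n$, so that the time of the server is worth about as much as that of all clients together. Waiting times are then of order $\sqrt n$, and a delay is felt during a positive fraction of the session. The limiting model is a Brownian motion reflected at a deterministic barrier chosen by the planner. For identical jobs, Brownian problems of this kind were introduced by Armony, Atar and Honnappa \cite{AAH}. We compare different orders without computing any optimal barrier.

\medskip
There are two main results.
\begin{enumerate}
\item We show that rearranging the mean distance of a reflected Brownian motion from its barrier into increasing order does not increase the expected amount of reflection (Theorem \ref{thm:rearr}). This solves the Brownian sequencing problem exactly (Theorem \ref{thm:brown}). The tools are collected in Section \ref{sec:rbm} and the proofs are given in Section \ref{sec:rearr}.
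\item Let $\pi^*$ be an order of nondecreasing $v_j/c_j$. In Section \ref{sec:appl} we prove that for every $p>2$
\[J(\pi^*)\leq\min_\pi J(\pi)+C_p\,(\beta+c)\Big(\sum_{j=1}^nE|S_j-ES_j|^p\Big)^{1/p},\]
where $C_p$ depends only on $p$. No relation between the distributions is assumed. In the regime above the relative error is $O(n^{1/p-1/2})$. Section \ref{sec:unique} shows that any different ranking of the jobs by distribution and waiting cost can lose a constant factor in this regime. Section \ref{sec:ex} contains examples.
\end{enumerate}
Our bounds for finitely many jobs contain an error term. In particular, they do not decide Wang's conjecture for fixed $n$.

\section{Brownian motion reflected at a barrier}\label{sec:rbm}
The first subsection introduces the Brownian model. In the second we pass to coordinates in which the position of the boundary is the mean waiting time. In the third we show that the mean waiting time can be prescribed.

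\subsection{Definition and first properties}
Let $B$ be a standard Brownian motion and $V>0$. The parameter $s\in[0,V]$ stands for the accumulated variance of the jobs served so far.

\begin{defi}
A barrier is a continuous function $f:[0,V]\to\R$ with $f(0)\leq0$. We associate with it
\[M_s=\max_{r\leq s}\,(f(r)-B_r)^+,\qquad X_s=B_s+M_s,\]
the idle time $I(s)=E(M_s)$ and the waiting time $w(s)=E(X_s-f(s))=I(s)-f(s)$.
\end{defi}

We have $X_0=0$ and $X_s\geq\max(B_s,f(s))$, and $M$ increases only when $X=f$. The function $I$ is continuous and nondecreasing with $I(0)=0$. Both $I$ and $w$ depend continuously on $f$ in the uniform norm. To speak of smoothness at $s=V$ we extend $f$ as a constant beyond $V$. Put
\[k(s,x)=\tfrac12E\big(((X_s-x)^+)^2\big).\]

\begin{lem}\label{lem:basic}
Let $f$ be a barrier.
\begin{enumerate}[(a)]
\item $\Var(X_s)=s-2\int_0^sw\,dI$.
\item On $\{(s,x):s>0,\ x>f(s)\}$ the function $k$ is smooth and
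\[2k_s=k_{xx}=P(X_s>x)\in(0,1).\]
\item If $f$ is Lipschitz and $s>0$, then $X_s$ has no atoms.
\end{enumerate}
\end{lem}

\begin{proof}
(a) It\^o's formula gives $E(X_s^2)=s+2\int_0^sf\,dI$, and $(EX_s)^2=I(s)^2=2\int_0^sI\,dI$.

(b) It\^o's formula for functions with Lipschitz derivative gives
\[k(s,x)=k(0,x)+\frac12\int_0^sP(X_r>x)\,dr+\int_0^s(f(r)-x)^+\,dI(r).\]
On the given open set the last term is locally constant in $s$. Thus $k$ solves the heat equation there in the sense of distributions, and hence it is smooth. Clearly $P(X_s>x)\geq P(B_s>x)>0$.

Let $\gamma(r)=f(r)-f(0)(1-r/s)$. Then $\gamma(0)=0$, $f\leq\gamma$ on $[0,s]$ and $\gamma(s)=f(s)$. Therefore
\[X_s-f(s)\leq2\max_{r\leq s}|B_r-\gamma(r)|.\]
The right side is smaller than $x-f(s)$ with positive probability, so $P(X_s>x)<1$.

(c) By (b) the only possible atom is $f(s)$. Let $\ell$ be a Lipschitz constant of $f$. If $X_s=f(s)$, then $B_s-B_r\leq f(s)-f(r)\leq\ell(s-r)$ for all $r\leq s$. This event has probability zero.
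\end{proof}

Part (a) is the Brownian form of the identity behind Kingman's bound \cite{Ki}.

\subsection{A Legendre transform}
The function $-k_x(s,x)=E(X_s-x)^+$ is jointly continuous. In $x$ it decreases from $\infty$ to $0$, strictly as long as it is positive. So for $y>0$ there is a unique $\xi(s,y)$ with
\[E(X_s-\xi(s,y))^+=y,\]
and $\xi$ is continuous. We have $\xi(s,y)>f(s)$ if $y<w(s)$, and $\xi(s,y)=I(s)-y\leq f(s)$ otherwise. Let $U=\{(s,y):s>0,\ 0<y<w(s)\}$ and define, for $y>0$,
\[u(s,y)=\begin{cases}P(X_s>\xi(s,y)),&(s,y)\in U,\\ 1,&\text{otherwise.}\end{cases}\]
For $y\geq0$ put
\[A(s,y)=\frac{y^2}2+\inf_{x\in\R}\big(k(s,x)+xy\big).\]
Finally we write $b(\theta)=1-1/\theta$. This function is increasing on $(0,1]$ and $b(1)=0$.

\begin{lem}\label{lem:A}
Let $f$ be a barrier.
\begin{enumerate}[(a)]
\item On $U$ the functions $A$ and $u$ are smooth, $0<u<1$, and
\begin{equation}\label{eq:pde}
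A_s=\tfrac12u,\qquad A_{yy}=b(u),\qquad\partial_s\,b(u)=\tfrac12u_{yy}.
\end{equation}
\item $A(s,\cdot)$ is concave and continuously differentiable on $(0,\infty)$, with $A_y(s,y)=I(s)$ for $y\geq w(s)$.
\item For all $s\in[0,V]$ and $y>0$,
\begin{equation}\label{eq:rep}
A(s,y)=\frac12\int_0^su(r,y)\,dr+\int_0^s(y-w(r))^+\,dI(r).
\end{equation}
Moreover $A$ is continuous on $[0,V]\times[0,\infty)$ and $A(s,0)=A(0,y)=0$.
\item If $f$ is Lipschitz, then $u$ is continuous on $[0,V]\times(0,\infty)$, and $A(V,\cdot)$ is twice continuously differentiable on $(0,\infty)$ with $A_{yy}=b(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $y>0$ the infimum is attained at $\xi(s,y)$. Hence $A$ is continuous for $y>0$ and $A_y=y+\xi$. Since $X_0=0$, we have $\xi(0,y)=-y$ and $A(0,y)=0$. On $U$ the function $\xi$ is smooth by Lemma \ref{lem:basic}(b) and the implicit function theorem, with $\xi_y=-1/u$ and $A_s=k_s(s,\xi)=u/2$. This gives the first two equations in \eqref{eq:pde}, and the third follows by computing $A_{syy}$ in both ways. Parts (a) and (b) follow.

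For $y\geq w(s)$ we have $k(s,\xi)=\frac12(\Var(X_s)+y^2)$. By Lemma \ref{lem:basic}(a),
\[A(s,y)=\tfrac12\Var(X_s)+yI(s)=\frac s2+\int_0^s(y-w)\,dI.\]
Fix $y>0$ and let
\[R(s)=A(s,y)-\frac s2-\int_0^s(y-w)\,dI.\]
This continuous function vanishes outside the open set $G=\{s>0:w(s)>y\}$. On $G$ it satisfies $dR=\frac12(u-1)\,ds+(w-y)\,dI$. Summing over the components of $G$ we obtain
\[R(s)=\frac12\int_0^s(u-1)\,dr+\int_0^s(w-y)^+\,dI,\]
which is \eqref{eq:rep}. In particular $0\leq A(s,y)\leq A(V,y)$. For every $x$ we have $\limsup_{y\to0}A(V,y)\leq k(V,x)$, and $k(V,x)\to0$ as $x\to\infty$. This proves continuity at $y=0$.

If $f$ is Lipschitz, then $P(X_s=\xi(s,y))=0$ for all $s\geq0$ and $y>0$ by Lemma \ref{lem:basic}(c). So $u(s,y)=P(X_s>\xi(s,y))$ everywhere, and this is continuous because $X$ has continuous paths. The statement about $A(V,\cdot)$ now follows from (a) and (b).
\end{proof}

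The last equation in \eqref{eq:pde} can be written as $u_s=\frac12u^2u_{yy}$. Its equivalence to the heat equation is classical, see \cite{BK}.

\subsection{Barriers with prescribed waiting time}
\begin{prop}\label{prop:exist}
Every continuous function $\omega:[0,V]\to(0,\infty)$ is the waiting time of some barrier.
\end{prop}

\begin{proof}
For bounded nondecreasing $I$ put
\[(TI)(s)=E\sup_{r\leq s}\,(I(r)-\omega(r)-B_r)^+.\]
It suffices to find a continuous fixed point with $I(0)=0$, because then $f=I-\omega$ is a barrier with waiting time $\omega$. The operator $T$ is monotone. So the functions $I_m=T^m0$ increase with $m$, and they are continuous, nondecreasing and zero at $0$.

Let $\varepsilon=\min\omega$ and $K=1/(2\varepsilon)$. Let $Y$ be exponentially distributed with mean $\varepsilon$ and independent of $B$. The process
\[Y+B_s-Ks+\sup_{r\leq s}\,(Kr-Y-B_r)^+\]
is a reflected Brownian motion with drift $-K$ started in its stationary distribution. Its mean is constant, so Jensen's inequality gives
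\[E\sup_{r\leq s}\,(Kr-\varepsilon-B_r)^+\leq E\sup_{r\leq s}\,(Kr-Y-B_r)^+=Ks.\]
By induction $I_m(s)\leq Ks$. The limit $I=\sup_mI_m$ satisfies $TI=I$ by monotone convergence. It is nondecreasing and lower semicontinuous, hence left-continuous.

Let $s<V$ and $\kappa=I(s+)-I(s)$, and put $f=I-\omega$. The random variable
\[W=\sup_{r\leq s}\,(f(r)-B_r)^+-(f(s)-B_s)\]
is nonnegative and has mean $\omega(s)>0$. Taking right limits in $I=TI$ yields $\kappa=E(\kappa-W)^+$. This forces $\kappa=0$.
\end{proof}

\section{The rearrangement inequality}\label{sec:rearr}
For a bounded measurable function $\varphi$ on $[0,V]$ we denote by $\varphi^\uparrow$ and $\varphi^\downarrow$ its nondecreasing and nonincreasing rearrangements. For continuous $\varphi$ these are taken to be continuous. Lebesgue measure is written $|\cdot|$.

Fix a Lipschitz barrier $f$, with $I,w,u,A$ as above. We rearrange $u(s,y)$ in the time variable $s$, separately for each $y$. The device of integrating a rearrangement and testing with level sets goes back to Baernstein's star function \cite{Ba}; for Steiner symmetrization in a space variable see \cite{ATDL}. Put
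\[\mu(y)=\int_0^V(y-w(r))^+\,dI(r),\qquad H(s,y)=\mu(y)+\frac12\int_0^su^\downarrow(r,y)\,dr\]
for $y>0$, and $\mu(0)=H(s,0)=0$. The function $\mu$ is convex and nondecreasing, and it has slope $I(V)$ for $y>\max w$. By \eqref{eq:rep},
\begin{equation}\label{eq:H}
H(s,y)=A(V,y)-\frac12\min_{|F|=V-s}\int_Fu(r,y)\,dr,
\end{equation}
where $F$ runs over Borel subsets of $[0,V]$. Since $u$ is continuous for $y>0$ and $0\leq H(s,y)\leq A(V,y)$, the function $H$ is continuous on $[0,V]\times[0,\infty)$. For $y>0$ it is continuously differentiable in $s$, with $H_s=\frac12u^\downarrow$. If $y\geq w^\uparrow(s)$ and $y>0$, then $u(\cdot,y)=1$ on a set of measure at least $s$. Therefore
\begin{equation}\label{eq:sat}
H(s,y)=\frac s2+\mu(y)\qquad\text{for }y\geq w^\uparrow(s),\ y>0.
\end{equation}

The next lemma says that $H$ is a subsolution of the equation $A_{yy}=b(2A_s)$ contained in \eqref{eq:pde}.

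\begin{lem}\label{lem:sub}
Let $s\in(0,V]$, $y_0>0$ and $\theta=u^\downarrow(s,y_0)$. Assume that $\theta<1$ or $s=V$. Then there is a twice continuously differentiable function $h$ on a neighbourhood of $y_0$ such that
\[h\leq H(s,\cdot),\qquad h(y_0)=H(s,y_0),\qquad h''(y_0)\geq b(\theta).\]
\end{lem}

\begin{proof}
If $s=V$, take $h=A(V,\cdot)$. Then $h''(y_0)=b(u(V,y_0))\geq b(\theta)$, because $\theta=\min_ru(r,y_0)$.

Now let $\theta<1$. Choose a Borel set $F$ of measure $V-s$ with
\[\{r:u(r,y_0)<\theta\}\subseteq F\subseteq\{r:u(r,y_0)\leq\theta\},\]
and put
\[h(y)=A(V,y)-\frac12\int_Fu(r,y)\,dr.\]
By \eqref{eq:H} we have $h\leq H(s,\cdot)$, with equality at $y_0$. The set $\{(r,y_0):r\in[0,V],\ u(r,y_0)\leq\theta\}$ is a compact subset of $U$. So we may differentiate under the integral, and \eqref{eq:pde} gives
\[h''(y_0)=b(u(V,y_0))-\int_F\partial_r\,b(u(r,y_0))\,dr.\]
The function $r\mapsto b(u(r,y_0)\wedge\theta)$ is Lipschitz on $[0,V]$. Its derivative equals $\mathbf 1_F(r)\,\partial_rb(u(r,y_0))$ almost everywhere, since the derivative of $u(\cdot,y_0)$ vanishes almost everywhere on the level set $\{u(\cdot,y_0)=\theta\}$. As $u(0,y_0)=1$, we obtain
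\[h''(y_0)=b(u(V,y_0))-b(u(V,y_0)\wedge\theta)+b(\theta)\geq b(\theta).\qedhere\]
\end{proof}

\begin{thm}\label{thm:rearr}
Let $f$ be a Lipschitz barrier with idle time $I$ and waiting time $w$. Let $\hat f$ be a barrier whose waiting time $\hat w$ is strictly increasing and satisfies $\hat w>w^\uparrow$ on $[0,V]$. Then the idle time $\hat I$ of $\hat f$ satisfies
\[\hat I(V)\leq I(V).\]
\end{thm}

\begin{proof}
Objects belonging to $\hat f$ carry a hat. Since $\hat w$ is continuous and strictly increasing and $\hat I$ is continuous, the function $\hat\mu(y)=\int_0^V(y-\hat w)^+\,d\hat I$ is continuously differentiable. It vanishes on $[0,\hat w(0)]$. Using \eqref{eq:rep} we also have
\begin{equation}\label{eq:wall}
\hat\mu'(\hat w(s))=\hat I(s),\qquad\hat A(s,\hat w(s))=\frac s2+\hat\mu(\hat w(s)).
\end{equation}

Suppose that $\hat I(V)>I(V)$. Let $L=\hat w(V)$ and choose $\lambda>0$ with
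\[\lambda(1+2L)<\hat I(V)-I(V).\]
The continuous function
\[\Phi(s,y)=H(s,y)-\hat A(s,y)+\lambda(y+y^2)\]
attains its maximum over the compact set $\{0\leq s\leq V,\ 0\leq y\leq\hat w(s)\}$ at some point $(s_0,y_0)$. We exclude all possible positions of this point. By \eqref{eq:sat} and \eqref{eq:wall}, both on the segment $s=0$ and on the curve $y=\hat w(s)$ the function $\Phi$ equals
\[d(y)=\mu(y)-\hat\mu(y)+\lambda(y+y^2).\]
Thus the maximum of $\Phi$ is at least $\max_{[0,L]}d$.

\emph{Case 1: $y_0=0$, or $s_0=0$ and $y_0<\hat w(0)$.} We have $\Phi(s,0)=0=d(0)$, and $d$ is strictly increasing on $[0,\hat w(0)]$. So $\Phi(s_0,y_0)<\Phi(0,\hat w(0))$, a contradiction.

\emph{Case 2: $s_0>0$ and $0<y_0<\hat w(s_0)$.} Here $\hat A$ is smooth near $(s_0,y_0)$. Put $\hat\theta=\hat u(s_0,y_0)<1$ and $\theta=u^\downarrow(s_0,y_0)$. Maximality in $s$ gives $\theta\geq\hat\theta$, with equality if $s_0<V$. Hence Lemma \ref{lem:sub} applies. With the function $h$ from that lemma, $h(y)-\hat A(s_0,y)+\lambda(y+y^2)$ has a local maximum at $y_0$. But its second derivative at $y_0$ is at least
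\[b(\theta)-b(\hat\theta)+2\lambda>0.\]

\emph{Case 3: $y_0=\hat w(s_0)$.} Then $y_0$ maximizes $d$ on $[0,L]$. Since $L>\max w$, we have
\[d'(L)=I(V)-\hat I(V)+\lambda(1+2L)<0.\]
So $y_0<L$, and the right derivative of $d$ at $y_0$ is nonpositive:
\begin{equation}\label{eq:slope}
\mu'_+(y_0)-\hat I(s_0)+\lambda(1+2y_0)\leq0.
\end{equation}
For $w^\uparrow(s_0)<y\leq y_0$ we have, by \eqref{eq:sat},
\[\Phi(s_0,y)=\frac{s_0}2+\mu(y)-\hat A(s_0,y)+\lambda(y+y^2).\]
By Lemma \ref{lem:A}(b) this function is strictly convex, and its left derivative at $y_0$ is
\[\mu'_-(y_0)-\hat I(s_0)+\lambda(1+2y_0).\]
This is nonpositive by \eqref{eq:slope} and the convexity of $\mu$. Hence $\Phi(s_0,y)>\Phi(s_0,y_0)$ for $y$ slightly below $y_0$, again a contradiction.
\end{proof}

We can now solve the Brownian sequencing problem. A bounded measurable function $a\geq0$ on $[0,V]$ describes the waiting cost per unit of variance, and reordering the jobs amounts to rearranging $a$. The optimal cost is
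\[\cJ_\beta(a)=\inf_f\Big(\int_0^Va(s)w(s)\,ds+\beta I(V)\Big),\]
where the infimum is taken over all barriers.

\begin{thm}\label{thm:brown}
For every $\beta>0$ and every bounded measurable $a\geq0$,
\[\cJ_\beta(a^\downarrow)\leq\cJ_\beta(a).\]
\end{thm}

\begin{proof}
Lipschitz barriers are uniformly dense among all barriers, so they suffice in the definition of $\cJ_\beta(a)$. Let $f$ be one of them and let $\varepsilon>0$. By Proposition \ref{prop:exist} there is a barrier with waiting time $\hat w(s)=w^\uparrow(s)+\varepsilon(1+s)$. Theorem \ref{thm:rearr} gives $\hat I(V)\leq I(V)$. The Hardy--Littlewood inequality $\int a^\downarrow w^\uparrow\leq\int aw$ now yields
\[\cJ_\beta(a^\downarrow)\leq\int_0^Vaw\,ds+\beta I(V)+\varepsilon(1+V)\int_0^Va\,ds.\]
Let $\varepsilon\to0$ and take the infimum over $f$.
\end{proof}

\section{Applications to appointment sequencing}\label{sec:appl}
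We return to the model of Section \ref{sec:intro}. Fix $p>2$, assume that the durations have finite $p$-th moments, and put
\[V=\sum_{j=1}^nv_j,\qquad\Lambda=\Big(\sum_{j=1}^nE|S_j-ES_j|^p\Big)^{1/p}.\]
Neither quantity depends on the order. Given an order, number the jobs accordingly and write
\[s_j=\sum_{i<j}v_i,\qquad Q_j=[s_j,s_{j+1}],\qquad Z_j=\sum_{i<j}(S_i-ES_i),\qquad f_j=t_j-\sum_{i<j}ES_i.\]
Choosing the appointments is the same as choosing $f_1,\dots,f_n\in\R$. The recursion for $D_j$ gives
\begin{equation}\label{eq:disc}
N_j=\max_{i\leq j}\,(f_i-Z_i)^+,\qquad E(W_j)=E(N_j)-f_j.
\end{equation}

We use the following theorem of Sakhanenko \cite{Sa}. Independent centred random variables $Y_1,\dots,Y_n$ with finite $p$-th moments can be coupled with independent centred normal variables $Y_1',\dots,Y_n'$ of the same variances in such a way that
\[E\max_{j\leq n}\Big|\sum_{i\leq j}(Y_i-Y_i')\Big|^p\leq C\sum_{i=1}^nE|Y_i|^p,\]
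where $C$ depends only on $p$. Filling in independent Brownian bridges, we obtain a Brownian motion $B$ with $E\max_j|Z_j-B_{s_j}|^p\leq C\Lambda^p$. Moreover,
\[E\max_j\max_{s\in Q_j}|B_s-B_{s_j}|^p\leq C'\sum_jv_j^{p/2}\leq C'\Lambda^p,\]
with $C'$ depending only on $p$. Hence there is a constant $K_p$ such that, for every order,
\begin{equation}\label{eq:couple}
\Delta=\max_j\max_{s\in Q_j}|Z_j-B_s|\qquad\text{satisfies}\qquad E(\Delta)\leq\delta:=K_p\Lambda.
\end{equation}

\begin{lem}\label{lem:approx}
Fix an order.
\begin{enumerate}[(a)]
\item For every barrier and all points $r_j\in Q_j$ there are appointments with
\[E(W_j)\leq w(r_j)+\delta\quad\text{for all }j,\qquad E(N_n)\leq I(V)+\delta.\]
\item For all appointments and every $\eta>0$ there is a Lipschitz barrier with $I(V)\leq E(N_n)+\delta$ such that, outside a set of total measure at most $\eta$,
\[w\leq E(W_j)+\delta\quad\text{on }Q_j\text{ for all }j.\]
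Its waiting time is bounded by a constant that does not depend on $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take $f_j=f(r_j)$. Then $N_j\leq M_{r_j}+\Delta$, and the claim follows from \eqref{eq:disc} and \eqref{eq:couple}.

(b) Let $m=\min(0,f_1,\dots,f_n)$. Choose a Lipschitz function $f$ that equals $m$ at all points $s_j$, satisfies $m\leq f\leq f_j$ on $Q_j$, and equals $f_j$ on $Q_j$ outside a set of measure $\eta/n$. For $s\in Q_j$ we have $M_s\leq N_j+\Delta$. Hence $I(s)\leq E(N_j)+\delta$ and $w(s)\leq E(N_j)+\delta-f(s)$, which gives all three claims.
\end{proof}

For an order $\pi$ let $a_\pi$ be the step function that equals $c_j/v_j$ in the interior of the interval $Q_j$. Apply part (a) with $r_j$ minimizing $w$ on $Q_j$, and part (b) with $\eta\to0$. This gives
\begin{equation}\label{eq:close}
|J(\pi)-\cJ_\beta(a_\pi)|\leq(\beta+c)\,\delta.
\end{equation}

\begin{thm}\label{thm:main}
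Let $\pi^*$ be an order in which $v_j/c_j$ is nondecreasing. Then
\[J(\pi^*)\leq\min_\pi J(\pi)+2K_p\,(\beta+c)\,\Lambda.\]
\end{thm}

\begin{proof}
For every order $\pi$ we have $a_{\pi^*}=a_\pi^\downarrow$ almost everywhere. Combine Theorem \ref{thm:brown} with \eqref{eq:close}.
\end{proof}

\begin{cor}\label{cor:ratio}
Let $K\geq1$. Uniformly over all instances with
\[v_j\geq1/K,\qquad E|S_j-ES_j|^p\leq K,\qquad\beta/K\leq nc_j\leq K\beta\qquad(j=1,\dots,n)\]
we have, as $n\to\infty$,
\[\frac{J(\pi^*)}{\min_\pi J(\pi)}=1+O\big(n^{1/p-1/2}\big).\]
\end{cor}

\begin{proof}
Every barrier satisfies $w(s)\geq E(B_s-f(s))^+$ and $I(V)\geq E(f(s)-B_s)^+$. Hence
\[w(s)+I(V)\geq E|B_s-f(s)|\geq\sqrt{2s/\pi}.\]
The assumptions imply $v_j\leq K$ and $V\geq n/K$, so that $a_\pi\geq\beta/(K^3V)$. Therefore
\[\cJ_\beta(a_\pi)\geq\frac{\beta}{K^3V}\int_0^V\big(w(s)+I(V)\big)\,ds\]
in the sense that the cost of every barrier is bounded below by the right side. It follows that $\cJ_\beta(a_\pi)\geq\kappa\beta\sqrt n$, with $\kappa>0$ depending only on $K$. On the other hand $(\beta+c)\Lambda\leq(1+K)\beta(Kn)^{1/p}$. The claim follows from \eqref{eq:close} and Theorem \ref{thm:main}.
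\end{proof}

Theorem \ref{thm:rearr} also applies when no costs are specified and each job is promised a bound on its mean waiting time. Up to the approximation error, the shortest session is then obtained by serving the tightest promises first, whatever the variances are.

\begin{thm}\label{thm:promise}
Suppose that for some order and some appointments $E(W_j)\leq\omega_j$ for all $j$, and that the expected total idle time is $\iota$. Then in every order of nondecreasing $\omega_j$ there are appointments for which job $j$ has mean waiting time at most $\omega_j+3K_p\Lambda$, for all $j$, and the expected total idle time is at most $\iota+2K_p\Lambda$.
\end{thm}

\begin{proof}
Take the barrier from Lemma \ref{lem:approx}(b) for the original order, with $\eta=\frac12\min_jv_j$. Let $r_j$ be the midpoint of the interval occupied by job $j$ in the new order. The jobs with $\omega_i\leq\omega_j$ have total variance at least $r_j+v_j/2$. So $|\{w\leq\omega_j+\delta\}|\geq r_j$, and hence $w^\uparrow(r_j)\leq\omega_j+\delta$.

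By Proposition \ref{prop:exist} there is a barrier with waiting time
\[\hat w(s)=w^\uparrow(s)+\delta\,\frac{1+s}{1+V}.\]
By Theorem \ref{thm:rearr} it satisfies $\hat I(V)\leq\iota+\delta$. Apply Lemma \ref{lem:approx}(a) to this barrier in the new order.
\end{proof}

\section{On the uniqueness of the index}\label{sec:unique}
It remains to show that the order affects the leading term of the cost and that the ratio $v_j/c_j$ cannot be replaced by a different ranking. Both facts can be read off from the behaviour of $\cJ_\beta$ for large $\beta$.

\begin{prop}\label{prop:large}
For every bounded measurable $a\geq0$,
\[\lim_{\beta\to\infty}\frac{\cJ_\beta(a)}{\sqrt{2\log\beta}}=\int_0^Va(s)\sqrt s\,ds.\]
\end{prop}

\begin{proof}
Let $z=\sqrt{2\log\beta}$ and $\varepsilon\in(0,1)$, and let $G$ be standard normal. For the upper bound take $f(s)=-z\sqrt{s+\varepsilon}$ and a partition $0=r_0<\dots<r_m=V$ of mesh at most $\varepsilon$. On $[r_{i-1},r_i]$ we have $f\leq-z\sqrt{r_i}$. By the reflection principle,
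\[I(V)\leq\sum_{i=1}^m\sqrt{r_i}\,E(|G|-z)^+\leq m\sqrt V\,e^{-z^2/2}=\frac{m\sqrt V}\beta.\]
Since $w=I-f$, this gives $\cJ_\beta(a)\leq z\int_0^Va(s)\sqrt{s+\varepsilon}\,ds+O(1)$.

For the lower bound we may therefore restrict ourselves to barriers with $I(V)\leq Cz/\beta$, for a fixed constant $C$. If $f(s)\geq-(1-\varepsilon)z\sqrt s$ for some $s\geq\varepsilon$, then
\[I(V)\geq E(f(s)-B_s)^+\geq\sqrt\varepsilon\,E\big(G-(1-\varepsilon)z\big)^+=\beta^{-(1-\varepsilon)^2+o(1)}.\]
This is impossible for large $\beta$. Hence $w(s)\geq-f(s)\geq(1-\varepsilon)z\sqrt s$ for all $s\geq\varepsilon$. Letting $\varepsilon\to0$ in both bounds proves the claim.
\end{proof}

\begin{cor}\label{cor:unique}
Consider two types of jobs, each given by a distribution with finite $p$-th moment and a waiting cost, such that $v_1/c_1<v_2/c_2$. Take $n$ jobs of each type and the idle cost $n\beta_0$. Let $\pi_{12}$ serve all jobs of type 1 first, and let $\pi_{21}$ serve all jobs of type 2 first. Then for all sufficiently large $\beta_0$,
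\[\lim_{n\to\infty}\frac{J(\pi_{21})}{J(\pi_{12})}>1.\]
\end{cor}

\begin{proof}
Let $a$ be the function on $[0,v_1+v_2]$ that equals $c_2/v_2$ on $[0,v_2)$ and $c_1/v_1$ afterwards. By Brownian scaling and \eqref{eq:close},
\[n^{-3/2}J(\pi_{21})\to\cJ_{\beta_0}(a),\qquad n^{-3/2}J(\pi_{12})\to\cJ_{\beta_0}(a^\downarrow).\]
The function $a$ is not nonincreasing and $\sqrt s$ is strictly increasing, so $\int a\sqrt s\,ds>\int a^\downarrow\sqrt s\,ds$. Now use Proposition \ref{prop:large}.
\end{proof}

Thus any index that depends only on the distribution and the waiting cost of a job, and that is asymptotically optimal throughout the regime of Corollary \ref{cor:ratio}, must rank two jobs in the same way as $v_j/c_j$ whenever these ratios differ.

\section{Examples}\label{sec:ex}
\emph{Equal waiting costs.} Here $\pi^*$ is the smallest-variance-first order. In the regime of Corollary \ref{cor:ratio} it is asymptotically optimal with optimized appointment times, even if the distributions are not comparable in any stochastic order. For exponential durations with means in a fixed compact subset of $(0,\infty)$ every $p$ is admissible. The order conjectured by Wang is then optimal up to a factor $1+O(n^{-1/2+\varepsilon})$ for every $\varepsilon>0$.

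\medskip\noindent
\emph{Variance or standard deviation.} Let $(v_1,c_1)=(1,1)$ and $(v_2,c_2)=(4,3)$ in Corollary \ref{cor:unique}. The ratio of variance to cost puts type 1 first, while the ratio of standard deviation to cost puts type 2 first. By Proposition \ref{prop:large},
\[\lim_{\beta_0\to\infty}\lim_{n\to\infty}\frac{J(\pi_{21})}{J(\pi_{12})}=\frac{20\sqrt5-8}{15\sqrt5+1}=1.063\dots\]

\medskip\noindent
\emph{No-shows.} Suppose that client $j$ attends with probability $q_j>0$, independently of everything else. If the client attends, the service has mean $m_j$ and variance $\sigma_j^2$, and waiting costs $\gamma_j$ per unit of time. Since $W_j$ does not depend on whether client $j$ attends, this is the model \eqref{eq:cost} with
\[c_j=q_j\gamma_j,\qquad v_j=q_j\big(\sigma_j^2+(1-q_j)m_j^2\big).\]
The order $\pi^*$ therefore serves the clients by increasing values of
\[\frac{\sigma_j^2+(1-q_j)m_j^2}{\gamma_j}.\]
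Among otherwise identical clients, the most reliable ones come first.

\end{document}
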